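\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\pv}{\mathfrak{p}}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\Xmin}{X_{\min}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Exact confidence intervals for finite population means by betting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the exact hypergeometric confidence interval (CI) from binary populations to arbitrary bounded populations sampled without replacement. The new CI is valid for every population size, sample size and confidence level. It has no tuning parameters and does not depend on the order of the draws. It inverts an explicit $p$-value: delete the largest observation, bet on both sides of the hypothesized mean, and report the share of the final wealth held by the bets that the mean is lower. On every sample, each margin of error exceeds that of the normal-theory interval with finite population correction by at most $O(\log(1/\alpha)/n)$. No valid symmetric monotone bound improves an endpoint by more than $O(\sqrt{\log n/n})$, on any sample and however small $\alpha$ is, so the CI is also sharp in the large deviation regime. Its with-replacement counterpart is shorter than Gaffke's interval by one minus the sample range, divided by $n$, up to smaller terms.
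\end{abstract}

\tableofcontents

\section{Introduction}

Waudby-Smith and Ramdas \cite{WSR} organize their work on betting around two classical questions: (Q1) how should one form a confidence interval (CI) for a bounded mean from $n$ independent observations? (Q2) how should one do so for the mean of $N$ fixed bounded numbers, of which $n$ are sampled without replacement (WoR)? For binary data, both have long had exact answers, obtained by inverting binomial \cite{CP} and hypergeometric tails. The goal is to do as well when the data can take any values in $[0,1]$.

For (Q1), this goal was recently met. Gaffke \cite{Gaffke} proposed a statistic that reduces to the binomial tail (see also \cite{LMT}), Vlassis and Thomas \cite{VT} proved that it is a $p$-value, and Ming et al.\ \cite{Ming} showed that the resulting CI is efficient in the Gaussian, moderate and large deviation regimes. For (Q2), which is the setting of surveys and audits, we know of no such extension of the hypergeometric test. The obvious analogue of Gaffke's statistic is in fact invalid (Section~\ref{sec:polya}).

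This paper supplies one. Its recipe is short:
\begin{quote}
\emph{Set aside the largest observation. Spread your money evenly over all stakes, some betting that the mean exceeds $m$ and the others that it falls short. The share of your final wealth held by the second group is a $p$-value for the hypothesis that the mean is at most $m$.}
\end{quote}
The main result, Theorem~\ref{thm:wor}, identifies the family of bets that makes this true for sampling WoR. We then show that the resulting CI is efficient at fixed and at vanishing error levels, through bounds that hold for every sample.

Earlier answers to (Q2) rest on concentration inequalities \cite{Hoeffding,Serfling,BM} or on test (super)martingales \cite{WSR20,WSR}. Two recent papers are closest in aim. Martinez-Taboada and Ramdas \cite{MTR} give a betting CI whose width approaches the Gaussian benchmark under proportional sampling. It depends on the order of the draws, and they remark that hypergeometric inversion has no direct extension beyond binary populations. Shekhar and Ramdas \cite{SR} treat finite alphabets and very small $\alpha$, with upper and lower bounds on the width that agree up to constants. Our single interval is exact on binary data, has the Gaussian width with a nonasymptotic remainder at every sampling fraction, and has the sharp large deviation constant with no restriction on the alphabet.

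Closest in method is the work of Zhu and Duchi \cite{ZD} on leave-one-out duality for tests of a nonnegative mean. Our proof is of this type. We claim no priority for that principle, or for the validity of the with-replacement warmup in Section~\ref{sec:warmup}, which may overlap with their constructions. Our contributions are the WoR construction and the efficiency theorems.

\paragraph{Outline.} Section~\ref{sec:recipe} gives a general recipe for turning wealth shares into $p$-values. Section~\ref{sec:warmup} applies it to sampling with replacement, and Section~\ref{sec:wor} to sampling WoR. Section~\ref{sec:tight} studies the width. Section~\ref{sec:history} records where the ingredients come from. Most proofs are deferred to Appendix~\ref{app}.

\section{Exact \texorpdfstring{$p$}{p}-values via leave-one-out bets}\label{sec:recipe}

We observe $X_1,\dots,X_n\in[0,1]$, with average $\bar X$ and extremes $\Xmin,\Xmax$, and wish to estimate a mean $\mu$. We will construct statistics $\pv(m)$, nondecreasing in $m\in\mathbb R$, such that $P(\pv(\mu)\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$. Given these, define
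\begin{equation}\label{eq:CI}
L_\alpha(X):=\inf\{m:\pv(m)>\alpha\},\qquad
C_\alpha:=\bigl[L_{\alpha/2}(X),\ 1-L_{\alpha/2}(1-X)\bigr].
\end{equation}
Since $L_\alpha>\mu$ implies $\pv(\mu)\le\alpha$, $L_\alpha$ is a lower confidence bound and $C_\alpha$ is a $(1-\alpha)$-CI.

In a martingale, the stake on an observation may depend only on earlier observations. When $n$ is fixed, we can let it depend on all the other observations, provided that the bet is fair given those. In the next theorem, $d_j$ is the payoff of the $j$th bet. The numbers $H_j^+$ and $H_j^-$ are the wealths that the two groups of stakes earn on the other observations, and $G_j$ is a truncation of $H_j^-$. Terms with $d_j=0$ are omitted from all sums.

\begin{theorem}[Three conditions for a wealth share to be a $p$-value]\label{thm:recipe}
For $j$ in a finite set, let $d_j$ be a bounded random variable and let $H_j^+,H_j^-\in[0,\infty]$ be random, with $0<H_j^+<\infty$ when $d_j\ne0$. On the event $E$ that some $d_j$ is positive, let $G_j\in[0,H_j^-]$ be finite, with $G_j=H_j^-$ when $d_j<0$. Assume:
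\begin{enumerate}[(a)]
\item \emph{Fairness.} $H_j^\pm$ are measurable for a sigma-field $\Gcal_j$ with $\EE(d_j\mid\Gcal_j)=0$, and $d_jH_j^+$ is integrable.
\item \emph{Balance.} $\sum_jd_jH_j^+\ge-1$ always, and $\sum_jd_jG_j=1$ on $E$.
\item \emph{Order.} $G_i/H_i^+\le G_j/H_j^+$ whenever $d_i<0<d_j$.
\end{enumerate}
Define $\pv:=\max_{j:d_j>0}G_j/(G_j+H_j^+)$ on $E$, and $\pv:=1$ otherwise. Then $P(\pv\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Start with capital $\alpha$ and place the stakes $h_j:=\min\{\alpha H_j^+,(1-\alpha)H_j^-\}$. By (a), the final capital $W:=\alpha+\sum_jd_jh_j$ has expectation $\alpha$. It suffices to show that $W\ge\mathbf 1(\pv\le\alpha)$.

Off $E$, every $d_j\le0$, so $W\ge\alpha+\alpha\sum_jd_jH_j^+\ge0$. On $E$, put $\theta_j:=\min\{\alpha,(1-\alpha)G_j/H_j^+\}$. The assumptions on $G_j$ give $d_jh_j\ge d_j\theta_jH_j^+$. Let $\theta:=\min_{j:d_j>0}\theta_j\in[0,\alpha]$. By (c), $d_j\theta_j\ge d_j\theta$ for every $j$, so
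\[
W\ge\alpha+\theta\sum_jd_jH_j^+\ge\alpha-\theta\ge0.
\]
If also $\pv\le\alpha$, then $(1-\alpha)G_j\le\alpha H_j^+$ when $d_j>0$, and by (c) when $d_j<0$ as well. Hence $\theta_jH_j^+=(1-\alpha)G_j$, and $W\ge\alpha+(1-\alpha)\sum_jd_jG_j=1$.
\end{proof}

\section{Warmup: sampling with replacement}\label{sec:warmup}

Suppose that $\EE(X_j\mid X_i,\,i\ne j)=\mu$ for every $j$, as holds for independent observations with a common mean. We refer to this setting as $N=\infty$. A constant bet $\lambda$ against the mean $m$ yields the capital $\prod_i(1+\lambda(X_i-m))$ of \cite{WSR}. Let $*$ denote the index of one largest observation. For $0<m<\Xmax$, define
\begin{equation}\label{eq:p-wr}
\pv(m):=\frac{\int_{-1/(\Xmax-m)}^{0}\prod_{i\ne*}(1+\lambda(X_i-m))\,d\lambda}
{\int_{-1/(\Xmax-m)}^{1/m}\prod_{i\ne*}(1+\lambda(X_i-m))\,d\lambda}.
\end{equation}
Set $\pv(m):=1$ if $m\ge\Xmax$, and $\pv(m):=0$ for the remaining $m\le0$.

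\begin{proposition}[Wealth share $p$-value {\textbf{[Share]}}]\label{prop:wr}
The statistic $\pv(m)$ is nondecreasing in $m$, and $P(\pv(\mu)\le\alpha)\le\alpha$. For a binary sample with $k$ ones and $0<m<1$, it equals $P(\mathrm{Bin}(n,m)\ge k)$.
\end{proposition}

The proof is in Section~\ref{pf:wr}. The balance condition comes from the product rule: differentiating the capital in $\lambda$ produces a sum of leave-one-out bets.

\section{Exact inference when sampling without replacement}\label{sec:wor}

Now let $X_1,\dots,X_n$ be drawn uniformly WoR from fixed numbers $x_1,\dots,x_N\in[0,1]$ with mean $\mu$, where $1\le n<N$. Write
\[
r:=N-n,\qquad R\equiv R(m):=Nm-\sum_{i=1}^nX_i
\]
for the number of unseen units and their total under the hypothesis $\mu=m$.

\subsection{The P\'olya analogue of Gaffke's test is invalid}\label{sec:polya}

Gaffke's test adds a zero to the sample and reweights it with uniform Dirichlet weights. The finite population version of these weights is the P\'olya posterior \cite{Lo,GM}. One puts the sample and a zero in an urn, draws $r$ times while returning each ball with a copy, and reports the probability $\pv^{\mathrm{P}}$ that the draws total at most $R$. All $\binom Nn$ multisets of $r$ labelled balls are equally likely. For the population $(0,0,3,3,3,5)$ with $n=3$ and $m=\mu$, counting gives
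\[
\begin{array}{l|cccccc}
\text{sample}&3,3,5&3,3,3&0,3,5&0,3,3&0,0,5&0,0,3\\\hline
20\times\text{probability}&3&1&6&6&1&3\\
20\times\pv^{\mathrm P}&3&4&12&16&16&20
\end{array}
\]
Thus $P(\pv^{\mathrm P}\le16/20)=17/20$, and rescaling to $[0,1]$ changes nothing. A different construction is needed.

\subsection{A two-parameter family of bets}

Imagine a biased survey that misses a unit of value $x$ with probability $e^{-a-bx}$, independently across units. It selects exactly our sample with probability
\begin{equation}\label{eq:L}
\Lcal(a,b):=e^{-ra-Rb}\prod_{i=1}^n\bigl(1-e^{-a-bX_i}\bigr).
\end{equation}
The unseen units enter only through $r$ and $R$, so $\Lcal$ can be computed under the hypothesis $\mu=m$. Taking $b>0$ is a bet that the sample will look too large, and taking $b<0$ is the opposite bet. Moving observation $j$ back among the unseen units gives
\begin{equation}\label{eq:Lj}
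\Lcal_j(a,b):=e^{-(r+1)a-(R+X_j)b}\prod_{i\ne j}\bigl(1-e^{-a-bX_i}\bigr)_+,
\end{equation}
which is a function of $(X_i)_{i\neq j}$ alone. Where all $a+bX_i$ are positive, we have $\Lcal_j=\Lcal/(e^{a+bX_j}-1)$, and therefore $\partial_a\Lcal=-r\Lcal+\sum_j\Lcal_j$ and $\partial_b\Lcal=-R\Lcal+\sum_jX_j\Lcal_j$. Eliminating $\Lcal$ yields the identity on which this paper rests:
\begin{equation}\label{eq:key}
(r\,\partial_b-R\,\partial_a)\Lcal=\sum_{j=1}^n(rX_j-R)\,\Lcal_j.
\end{equation}
At $m=\mu$, the payoff $rX_j-R$ has mean zero given the other observations. So \eqref{eq:key} replaces the product rule of Section~\ref{sec:warmup}, and we can apply Theorem~\ref{thm:recipe} after integrating over both parameters.

\subsection{The exact interval}

The resulting $p$-value is the share of $\iint\Lcal_*\,da\,db$, taken over $\{a>0,\ a+b\Xmax>0\}$, that comes from $b<0$. The substitution $u=e^{-a}$, $v=e^{-a-b\Xmax}$ turns this into an integral over the unit square. For $0\le R<r\Xmax$, put $Z_i:=X_i/\Xmax$ and $\rho:=R/\Xmax$, and define
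\begin{equation}\label{eq:p-wor}
\boxed{\ \pv(m):=\frac{\displaystyle\iint_{0<u<v<1}u^{r-\rho-1}v^{\rho}\prod_{i\ne*}\bigl(1-u^{1-Z_i}v^{Z_i}\bigr)\,du\,dv}
{\displaystyle\iint_{(0,1)^2}u^{r-\rho-1}v^{\rho}\prod_{i\ne*}\bigl(1-u^{1-Z_i}v^{Z_i}\bigr)\,du\,dv}.\ }
\end{equation}
Set $\pv(m):=0$ if $R<0$, and $\pv(m):=1$ if $R\ge r\Xmax$.

\begin{theorem}[Exact WoR $p$-value and CI {\textbf{[Share-WoR]}}]\label{thm:wor}
For every population $x_1,\dots,x_N\in[0,1]$, every $1\le n<N$ and every $\alpha\in(0,1)$,
\[
P(\pv(\mu)\le\alpha)\le\alpha,\qquad\text{so that $C_\alpha$ forms a $(1-\alpha)$-CI for $\mu$.}
\]
The statistic $\pv(m)$ is nondecreasing in $m$, symmetric in the observations, and nonincreasing in each of them. If the sample is binary with $k$ ones and $M\in\{0,\dots,N\}$, then
\[
\pv(M/N)=\sum_{j\ge k}\binom Mj\binom{N-M}{n-j}\Big/\binom Nn.
\]
\end{theorem}

The proof is in Section~\ref{pf:wor}. It never uses the upper bound on the data, so $L_\alpha$ is a valid lower bound for the mean of any nonnegative population. For computation, note that $\Lcal_*$ is log-concave and depends on $m$ only through the factor $e^{-Nmb}$. One can integrate out $a$ once and then find $L_\alpha$ by bisection.

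\section{How tight are the intervals?}\label{sec:tight}

Let $\Phi$ be the standard normal distribution function, let $z_\alpha:=\Phi^{-1}(1-\alpha)$, and define
\[
V:=\Bigl(1-\frac nN\Bigr)\sum_{i=1}^n(X_i-\bar X)^2 .
\]
The textbook survey interval, which has no finite-sample guarantee, is $\bar X\pm z_{\alpha/2}\sqrt V/n$. The results below are deterministic statements about every sample in $[0,1]^n$. Statements about $L_\alpha$ carry over to the upper endpoint by reflection.

\subsection{Comparison with the normal-theory interval}

\begin{theorem}[Gaussian width in finite samples]\label{thm:width}
Let $1\le n<N\le\infty$.
\begin{enumerate}[(a)]
\item There is an absolute constant $C$ such that for all $\alpha\in(0,1/2]$,
\[
L_\alpha\ \ge\ \bar X-\frac{z_\alpha\sqrt V}{n}-\frac{C\log(1/\alpha)}{n}.
\]
\item For each $\alpha\in(0,1)$, with an implied constant that depends only on $\alpha$,
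\[
\mathrm{length}(C_\alpha)=\frac{2z_{\alpha/2}\sqrt V}{n}+\frac{\Xmax-\Xmin}{n}+O\Bigl(\frac1{n\sqrt{1+V}}\Bigr).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:width}. Part (a) has the shape of an empirical Bernstein--Serfling bound \cite{BM}, but its leading term carries the normal quantile and the exact finite population correction. For $\alpha$ bounded away from $1/2$, that term dominates whenever $\log(1/\alpha)=o(V)$. This covers fixed levels and moderate deviations, with $n/N$ allowed to tend to $0$ or $1$. The order of the remainder is necessary. A sample consisting of ones has $V=0$, and for large $N$ and $\log(1/\alpha)\le n$ it cannot exclude a fraction of zeros of order $\log(1/\alpha)/n$.

Part (b) says that exact coverage costs the sample range divided by $n$. For binary data this is the known $1/n$ term of the Clopper--Pearson interval \cite{Thulin}. Gaffke's interval pays for the whole a priori range instead. Its lower endpoint is the $\alpha/2$ quantile of $\sum_{i=1}^nX_iD_i$, where $(D_0,\dots,D_n)$ is uniform on the simplex, and its upper endpoint is obtained by reflection.

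\begin{corollary}[Improvement on Gaffke's interval]\label{cor:gaffke}
Fix $\alpha\in(0,1)$ and let $N=\infty$. Uniformly over samples as $V\to\infty$,
\[
\mathrm{length}(C_\alpha^{\mathrm{Gaffke}})-\mathrm{length}(C_\alpha)=\frac{1-(\Xmax-\Xmin)+O(V^{-1/2})}{n}.
\]
\end{corollary}

The proof is in Section~\ref{pf:gaffke}. For iid data from a nondegenerate law whose support omits $0$ or $1$, our interval is therefore almost surely the shorter one for all large $n$.

\subsection{Optimality at small error levels}

When $\log(1/\alpha)$ is comparable to $n$, the normal quantile is no longer the right benchmark. We therefore compare directly with all competitors in a natural class.

\begin{theorem}[Near-optimality on every sample]\label{thm:opt}
Let $2\le n<N<\infty$ and $\alpha\in(0,1/2]$. Let $L':[0,1]^n\to\mathbb R$ be symmetric and nondecreasing in each coordinate, with $P(L'(X)>\mu)\le\alpha$ for every population in $[0,1]^N$. Then, for an absolute constant $C$,
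\[
L'(X)\le L_\alpha(X)+C\sqrt{\frac{\log n}{n}}\qquad\text{for every }X\in[0,1]^n.
\]
\end{theorem}

The proof is in Section~\ref{pf:opt}. Whenever the margin $\bar X-L_\alpha$ is much larger than $\sqrt{\log n/n}$, no such competitor shortens it by a constant factor, even one designed for the sample at hand. In particular, the limiting endpoints at levels $\alpha=e^{-cn}$ are the best possible in this class.

\section{A brief history of the ingredients}\label{sec:history}

\begin{itemize}
\item \textbf{Betting.} Spreading capital uniformly over constant bets is Cover's universal portfolio \cite{Cover}, which Orabona and Jun \cite{OJ} used for bounded means. Those methods compare the total wealth with $1/\alpha$, whereas \eqref{eq:p-wr} compares two parts of the wealth with each other.
\item \textbf{Leave-one-out arguments.} Besides \cite{ZD}, conditioning on all other observations appears in the co-valid $e$-values of \cite{Ming2}. The stake $h_j$ in Theorem~\ref{thm:recipe} is modelled on $\min\{\alpha\Phi(w),(1-\alpha)\Phi(-w)\}/\Phi'(w)$, which solves Stein's equation for a half-line \cite{Stein}.
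\item \textbf{Biased sampling.} Integrating \eqref{eq:L} along a ray gives, up to normalization, the probability of the sample under Wallenius' biased urn \cite{Wallenius} with weights linear in $x$. Its logarithm is, up to reparametrization and constants, the dual objective in \cite{SR}. The binary case of \eqref{eq:p-wor} is Altham's Bayesian form of Fisher's exact test \cite{Altham}.
\end{itemize}

\section{Summary}

The hypergeometric tail is the binary case of one explicit integral, which is a $p$-value for the mean of any nonnegative finite population. Inverting it gives a CI for (Q2) that has the normal-theory width at ordinary levels and is first-order optimal at very small ones.

The recipe also handles unequal inclusion probabilities. Suppose that unit $i$, with value $x_i\ge0$, enters the sample $S$ independently with known probability $\pi_i\in(0,1)$. For a hypothesized total $T$, put
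\[
\Kcal_j(b):=e^{-bT}\prod_{i\in S\setminus\{j\}}\Bigl(1+\frac{e^{bx_i}-1}{\pi_i}\Bigr)_+,\qquad
b_0:=\max_{i\in S:\,x_i>0}\frac{\log(1-\pi_i)}{x_i}.
\]

\begin{proposition}[Poisson sampling]\label{prop:poisson}
If $T=\sum_{i=1}^Nx_i$, then $\max_{j\in S:\,x_j>0}\int_{b_0}^0\Kcal_j\big/\int_{b_0}^\infty\Kcal_j$ is a $p$-value, where an empty maximum is read as $1$.
\end{proposition}

The proof is in Section~\ref{pf:poisson}.

Our intervals require a sample size fixed in advance and are not confidence sequences. The assumption in Section~\ref{sec:warmup} is stronger than the martingale assumption of \cite{WSR}. We have not evaluated the constants in Section~\ref{sec:tight}, which play no role in coverage, and we report no simulations. Stratified sampling with fixed stratum sizes is a natural next problem; there the order condition of Theorem~\ref{thm:recipe} is no longer automatic.

\appendix
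\section{Proofs of main results}\label{app}

Below, $c$ and $C$ are positive absolute constants that may change from line to line.

\subsection{Proof of Proposition~\ref{prop:wr}}\label{pf:wr}

If $\mu\in\{0,1\}$, then $\pv(\mu)=1$ almost surely. Otherwise put $d_j:=X_j-\mu$, $\Kcal(\lambda):=\prod_i(1+\lambda d_i)$ and $\Kcal_j(\lambda):=\prod_{i\ne j}(1+\lambda d_i)_+$. In Theorem~\ref{thm:recipe}, take
\[
H_j^+:=\int_0^{1/\mu}\Kcal_j,\qquad H_j^-:=\int_{-\infty}^0\Kcal_j,\qquad G_j:=\int_{-1/d_*}^0\Kcal_j\quad(\text{when }d_*>0).
\]
If $d_j<0<d_*$, then $\Kcal_j$ vanishes below $-1/d_*$, so $G_j=H_j^-$. Fairness holds with $\Gcal_j=\sigma(X_i:i\neq j)$. On the ranges defining $H_j^+$ and $G_j$ we have $\sum_jd_j\Kcal_j=\Kcal'$. Hence $\sum_jd_jH_j^+=\Kcal(1/\mu)-1\ge-1$ and $\sum_jd_jG_j=\Kcal(0)-\Kcal(-1/d_*)=1$. Next, $\Kcal_j=\Kcal/(1+\lambda d_j)$ increases with $d_j$ when $\lambda<0$ and decreases with $d_j$ when $\lambda>0$. This gives the order condition and shows that the maximum in Theorem~\ref{thm:recipe} is attained at $j=*$.

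Monotonicity in $m$ follows from Lemma~\ref{lem:rep} below when $n\geq2$, and from $\pv(m)=m/X_1$ when $n=1$. For a binary sample with $k\ge1$, the substitution $\theta=m+\lambda m(1-m)$ gives $\pv(m)=P(\mathrm{Beta}(k,n-k+1)\le m)=P(\mathrm{Bin}(n,m)\ge k)$. For $k=0$, both sides equal one. \qed

\subsection{Proof of Theorem~\ref{thm:wor}}\label{pf:wor}

Steps 1--3 check the conditions of Theorem~\ref{thm:recipe} at $m=\mu$, where $R\ge0$. Step 4 proves the remaining claims. Put $d_j:=\binom Nn(rX_j-R)$, so that $E=\{R<r\Xmax\}$, and
\[
H_j^+:=\iint_{a>0,\,b>0}\Lcal_j,\qquad
H_j^-:=\iint_{a>0,\,b<0}\Lcal_j,\qquad
G_j:=\iint_{a+b\Xmax>0,\,b<0}\Lcal_j .
\]
If $d_j\ne0$ then $R+X_j>0$, so $0<H_j^+<\infty$. Clearly $G_j\le H_j^-$. On $E$, an index with $d_j<0$ differs from $*$. The factor $(1-e^{-a-b\Xmax})_+$ then occurs in $\Lcal_j$, so $G_j=H_j^-$.

\paragraph{Step 1: fairness.} Let $\Gcal_j:=\sigma(X_i:i\ne j)$. Since $R+X_j=N\mu-\sum_{i\ne j}X_i$, the variables $H_j^\pm$ are $\Gcal_j$-measurable. Given $\Gcal_j$, $X_j$ is a uniform draw from the remaining $r+1$ values, whose total is $R+X_j$. Hence $rX_j-R=(r+1)X_j-(R+X_j)$ has conditional mean zero. Integrability holds because the sample space is finite.

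\paragraph{Step 2: balance.} Use the coordinates $(t,b)$ with $t:=a+bR/r$, which have Jacobian one. By \eqref{eq:key},
\[
\sum_jd_j\Lcal_j=r\binom Nn\frac{d}{db}\,\Lcal(t-bR/r,\,b).
\]
A beta integral gives
\begin{equation}\label{eq:beta}
r\binom Nn\int_0^\infty\Lcal(t,0)\,dt=r\binom Nn\frac{(r-1)!\,n!}{N!}=1.
\end{equation}
The quadrant $\{a>0,b>0\}$ becomes $\{t>0,\ 0<b<rt/R\}$, with $rt/R=\infty$ if $R=0$. Each term $d_j\Lcal_j$ is integrable there, so we may integrate in $b$ first. The upper limit contributes a nonnegative amount because $\Lcal\ge0$. By \eqref{eq:beta}, $\sum_jd_jH_j^+\ge-1$.

On $E$, the region defining $G_j$ becomes $\{t>0,\ -t/(\Xmax-R/r)<b<0\}$. There $\Lcal_j\le e^{-ra-Rb}=e^{-rt}$, so $G_j<\infty$. At the lower limit $a+b\Xmax=0$, and hence $\Lcal=0$. Integrating in $b$ and using \eqref{eq:beta} gives $\sum_jd_jG_j=1$.

\paragraph{Step 3: order.} On both regions of Step 2, $\Lcal_j=\Lcal/(e^{a+bX_j}-1)$. Thus $X_i\le X_j$ implies $G_i\le G_j$ and $H_i^+\ge H_j^+$. The order condition follows, and the $p$-value of Theorem~\ref{thm:recipe} equals $G_*/(G_*+H_*^+)$ on $E$. With $u=e^{-a}$ and $v=e^{-a-b\Xmax}$, we have
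\[
\Lcal_*=u^{r-\rho}v^{\rho+1}\prod_{i\ne*}(1-u^{1-Z_i}v^{Z_i}),\qquad da\,db=\frac{du\,dv}{\Xmax\,uv},
\]
and $b<0$ means $u<v$. This is \eqref{eq:p-wor}, so validity is proved.

\paragraph{Step 4: monotonicity and the binary case.} The formula $\pv(m)=G_*/(G_*+H_*^+)$ holds for every $m$ with $0\le R<r\Xmax$. On the regions of integration,
\[
\Lcal_*=e^{-(r+1)a-Nmb}\prod_{i\ne*}\bigl(e^{bX_i}-e^{-a}\bigr).
\]
Lowering $m$ or raising the order statistics increases this for $b>0$ and decreases it for $b<0$. It can also only shrink the region defining $G_*$. These changes lower both $R$ and $R-r\Xmax$, so the conventions $\pv=0$ and $\pv=1$ respect the same monotonicity. Symmetry is evident.

Now take a binary sample and $m=M/N$, so that $R=M-k$. If $M<k$, the hypergeometric tail is $0$. If $k=0$ or $M-k\ge r$, it is $1$. Both agree with our conventions. Otherwise, under the normalized integrand of \eqref{eq:p-wor}, $1-v\sim\mathrm{Beta}(k,M-k+1)$ and $1-u\sim\mathrm{Beta}(n-k+1,r-M+k)$ independently. Give independent uniform arrival times to $M$ ones and $N-M$ zeros. These two laws are those of the arrival times of the $k$th one and of the $(n-k+1)$th zero. The former comes first exactly when the first $n$ arrivals include at least $k$ ones. \qed

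\subsection{Two lemmas on the defining integrals}

Assume $n\ge2$ and $\Xmax>0$. Let the $\nu:=n-1$ observations with $i\ne*$ have mean $\bar x$, deviations $y_i:=X_i-\bar x$ and variance $\sigma^2:=\nu^{-1}\sum_{i\neq*}y_i^2$. Put
\[
\delta:=\nu/N,\qquad f:=1-\delta,\qquad\kappa:=\nu f\ge1/2,\qquad\Delta:=\nu(\bar x-m).
\]
Let $e_\delta(u):=(1-e^{-\delta u})/\delta$ and $u_0:=(\log f)/\delta\le-1$, with $e_0(u):=u$ and $u_0:=-1$ when $N=\infty$. Define
\[
\psi(u):=u-f^{-1}\log(1+fe_\delta(u))\quad(u>u_0),\qquad Q(t,s):=f\sum_{i\ne*}\psi(t+sy_i).
\]
Here $Q$ is defined on the convex set where $t+s(x-\bar x)>u_0$ for both $x=0$ and $x=\Xmax$, which contains $\{|t|+|s|<1\}$. We set $\psi$ and $Q$ to $+\infty$ outside their domains.

The function $\psi$ is convex, with $\psi(0)=0$ and $\psi'=e_\delta/(1+fe_\delta)$, so $\psi'(0)=0$ and $\psi''(0)=1$. For complex $|u|\le1/2$ we have $|e_\delta(u)|\le e^{1/2}-1$, and hence $|\psi'(u)|\le2$. By Cauchy's estimates, the first four derivatives of $\psi$ are bounded on $[-1/4,1/4]$, uniformly in $\delta$. Finally, set
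\[
I_\pm:=\iint_{\pm s>0}e^{s\Delta-Q(t,s)}\,dt\,ds.
\]

\begin{lemma}\label{lem:rep}
On the range of $m$ where \eqref{eq:p-wr} or \eqref{eq:p-wor} applies, $\pv(m)/(1-\pv(m))=I_-/I_+$. For any $m$ with $I_-<\infty$, the same holds with ``$\le$''.
\end{lemma}

\begin{proof}
For $N<\infty$, substitute $b=\delta s$ and $a=-\log f+\delta(t-s\bar x)$ in $\Lcal_*$. Since $r+1=Nf$, the exponent in \eqref{eq:Lj} becomes $s\Delta-\kappa t$ plus a constant, and the $i$th factor becomes $\delta(1+fe_\delta(t+sy_i))$. So $\Lcal_*$ is proportional to $e^{s\Delta-Q}$, and the regions of integration correspond.

For $N=\infty$ and $0<m<\Xmax$, put $\tau:=1+t+s(m-\bar x)>0$ and $\lambda:=s/\tau$. Then $e^{s\Delta-Q}\,dt\,ds=e^{\nu(1-\tau)}\tau^{\nu+1}\prod_{i\ne*}(1+\lambda(X_i-m))\,d\tau\,d\lambda$, and the integral over $\tau$ cancels.

Below the stated range, $\pv(m)=0$. Above it, the integrand is nondecreasing as $s\downarrow-\infty$ with $t+s(\Xmax-\bar x)$ held fixed, so $I_-=\infty$.
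\end{proof}

When $\sigma>0$, define
\[
\varepsilon:=\frac1{\sigma\sqrt\kappa},\qquad\zeta:=\varepsilon\Delta,\qquad
\eta:=\frac{\sum_{i\ne*} y_i^3}{\sum_{i\ne*} y_i^2}\in[-1,1],\qquad
\Lambda(\zeta):=\log\frac{\Phi(-\zeta)}{\Phi(\zeta)}.
\]
The usual bounds on Mills' ratio give $\Lambda'(\zeta)\le-c(1+|\zeta|)$.

\begin{lemma}\label{lem:laplace}
There is an absolute $c_1>0$ such that $\varepsilon(1+|\zeta|)\le c_1$ implies that $I_\pm$ are finite and
\begin{equation}\label{eq:first}
\bigl|\log(I_-/I_+)-\Lambda(\zeta)\bigr|\le C\varepsilon(1+|\zeta|)^3.
\end{equation}
Moreover, there is a fixed smooth function $\Gamma$ such that, uniformly for bounded $\zeta$ as $\varepsilon\to0$,
\begin{equation}\label{eq:second}
\log(I_-/I_+)=\Lambda(\zeta)+\varepsilon\eta\,\psi'''(0)\,\Gamma(\zeta)+O(\varepsilon^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $(t,s)=(\varepsilon\sigma w_1,\varepsilon w_2)$. The Jacobian cancels in $I_-/I_+$, so we integrate with respect to $w=(w_1,w_2)$. We have $s\Delta=\zeta w_2$, $f\sum_i(t+sy_i)^2=|w|^2$ and $|t+sy_i|\le2\varepsilon|w|$. On the disc $\mathbb D:=\{|w|\le c_0/\varepsilon\}$ with $c_0\le1/8$, Taylor's theorem shows that $F:=Q-|w|^2/2$ satisfies
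\begin{equation}\label{eq:taylor}
|F|\le C_0\varepsilon|w|^3,\qquad
F=\frac{\varepsilon\psi'''(0)}6\bigl(\sigma w_1^3+3\sigma w_1w_2^2+\eta w_2^3\bigr)+O(\varepsilon^2|w|^4).
\end{equation}
Fix $c_0$ so that also $C_0c_0\le1/32$, and take $c_1\le c_0/8$ sufficiently small.

The Gaussian counterparts of $I_\pm$ are $J_\pm:=\iint_{\pm w_2>0}e^{\zeta w_2-|w|^2/2}\,dw=2\pi e^{\zeta^2/2}\Phi(\pm\zeta)$. They are at least $c/(1+|\zeta|)\ge c\varepsilon$. On the boundary of $\mathbb D$ we have $Q\ge|w|^2/4$, so convexity and $Q(0)=0$ give $Q\ge c_0|w|/(4\varepsilon)$ outside $\mathbb D$. Since $|\zeta|\le c_0/(8\varepsilon)$, the exterior contributes $O(\varepsilon^3)=O(\varepsilon^2)J_\pm$. Therefore
\begin{equation}\label{eq:ratio}
I_\pm/J_\pm=\EE_\pm\bigl[e^{-F}\mathbf 1_{\mathbb D}\bigr]+(\text{a nonnegative term of size }O(\varepsilon^2)),
\end{equation}
where $\EE_\pm$ refers to the standard normal law centred at $(0,\zeta)$, conditioned on $\pm w_2>0$.

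Let $w^\pm\in\{0,(0,\zeta)\}$ be the mode of this law, and let $Y:=|w-w^\pm|$. Then $P_\pm(Y>y)\le2e^{-y^2/2}$. Indeed, either the conditioning event has probability at least $1/2$, or $w^\pm=0$ and $|w_2|$ is stochastically smaller than a half-normal variable. In particular, $P_\pm(\mathbb D^c)=O(\varepsilon^3)$.

On $\mathbb D$ we have $Y\le2c_0/\varepsilon$. Hence $|F|\le4C_0\varepsilon|\zeta|^3+4C_0\varepsilon Y^3$, and the last term is at most $Y^2/4$. The tail bound and $|e^x-1|\le|x|e^{|x|}$ show that $e^{4C_0\varepsilon Y^3}\mathbf 1_{\mathbb D}$ and $e^{-4C_0\varepsilon Y^3}\mathbf 1_{\mathbb D}$ both have expectation $1+O(\varepsilon)$. With \eqref{eq:ratio}, this proves \eqref{eq:first}.

For bounded $\zeta$, use $e^{-F}=1-F+O(\varepsilon^2|w|^6e^{|w|^2/32})$ on $\mathbb D$ and insert \eqref{eq:taylor}. The terms odd in $w_1$ integrate to zero, so $I_\pm/J_\pm=1-\varepsilon\eta\psi'''(0)\EE_\pm[w_2^3]/6+O(\varepsilon^2)$. This gives \eqref{eq:second} with $\Gamma:=(\EE_+[w_2^3]-\EE_-[w_2^3])/6$.
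\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}\label{pf:width}

Adding or deleting one point of $[0,1]$ changes the sample mean by $O(1/n)$, and it changes the sums of squared and of cubed deviations by $O(1)$. Since $f=1-n/N+1/N$, it follows that
\begin{equation}\label{eq:V}
\kappa\sigma^2=V+O(1).
\end{equation}

\paragraph{Part (a).} The claim is trivial if $n=1$ or $\Xmax=0$. Otherwise write $z:=z_\alpha$ and $\ell:=\log(1/\alpha)$, and note that $(1+z)^2\le C\ell$. It suffices to find $\Delta\le z\sigma\sqrt\kappa+C\ell$ at which $\pv(m)\le\alpha$. Monotonicity then gives $L_\alpha\ge\bar x-\Delta/\nu$, and the claim follows from \eqref{eq:V} and $V\le n$.

Let $A$ be a large absolute constant and put $c_2:=\min\{c_1/2,1/A\}$. Suppose first that $\sigma>0$ and $\varepsilon(1+z)\le c_2$. Take $\zeta:=z+A\varepsilon(1+z)^2$, so that $1+\zeta\le2(1+z)$. By \eqref{eq:first},
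\[
\log(I_-/I_+)\le\Lambda(z)-cA\varepsilon(1+z)^3+8C\varepsilon(1+z)^3\le\Lambda(z)=\log\frac\alpha{1-\alpha}.
\]
By Lemma~\ref{lem:rep}, $\pv(m)\le\alpha$ at $\Delta=z\sigma\sqrt\kappa+A(1+z)^2$.

In the remaining case, $\kappa\sigma^2\le C\ell$. Jensen's inequality gives $Q(t,s)\ge\kappa\psi(t)$ everywhere. Since $\sum_i y_i=0$, Taylor's theorem gives $Q(t,s)\le\kappa\psi(t)+C\kappa\sigma^2$ when $|t|,|s|\le1/8$. For $\Delta>0$, therefore,
\[
\frac{I_-}{I_+}\le\frac{e^{C\kappa\sigma^2}}{e^{\Delta/8}-1}\cdot\frac{\int_{\mathbb R}e^{-\kappa\psi}}{\int_{-1/8}^{1/8}e^{-\kappa\psi}}.
\]
The last ratio is bounded, because $\kappa\ge1/2$, $\psi(t)\ge c\min\{t^2,|t|\}$ everywhere, and $\psi(t)\le Ct^2$ for $|t|\le1/8$. So a large enough constant multiple of $\ell$ can serve as $\Delta$.

\paragraph{Part (b).} For bounded $V$ the claim follows from (a), so assume that $V$ is large in terms of $\alpha$. Let $z:=z_{\alpha/2}$ and $\hat\eta:=\sum_i(X_i-\bar X)^3/\sum_i(X_i-\bar X)^2$. By \eqref{eq:V} and the remark before it, $1/\varepsilon=\sqrt V+O(V^{-1/2})$ and $\eta=\hat\eta+O(1/V)$.

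For bounded $\zeta$, equality holds in Lemma~\ref{lem:rep}. To see this, note that $I_-<\infty$, that $m=\bar x-\zeta f\sigma^2\varepsilon$, and that $\bar x\ge\sigma^2$. Hence $m>0$, and for $N<\infty$,
\[
R=Nf(\bar x-\zeta\sigma^2\varepsilon)-\Xmax\ge\varepsilon^{-2}(1-|\zeta|\varepsilon)-1>0.
\]
Put $\theta:=-\psi'''(0)\Gamma(z)/\Lambda'(z)$. By \eqref{eq:second}, $\pv(m)$ crosses $\alpha/2$ at $\zeta=z+\theta\eta\varepsilon+O(\varepsilon^2)$. Thus
\[
L_{\alpha/2}(X)=\bar x-\frac{z\sqrt V+\theta\hat\eta+O(V^{-1/2})}{\nu},\qquad\text{where }\ \bar x=\frac{n\bar X-\Xmax}{\nu}.
\]
Replacing $X$ by $1-X$ preserves $V$ and $\theta$, reverses the sign of $\hat\eta$, and deletes $\Xmin$ instead of $\Xmax$. The terms in $\hat\eta$ cancel in the length, which equals $(2z\sqrt V+\Xmax-\Xmin+O(V^{-1/2}))/\nu$. Since $V\le n$, we may replace $\nu$ by $n$. \qed

\subsection{Proof of Corollary~\ref{cor:gaffke}}\label{pf:gaffke}

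Put $X_0:=0$ and $y_i:=X_i-m$ for $0\le i\le n$. Gaffke's lower endpoint is the value of $m$ at which $P(\sum_iy_iE_i\le0)$ crosses $\alpha/2$, where the $E_i$ are independent unit exponentials. Write $m=(n\bar X-\zeta\sqrt V)/(n+1)$ with $\zeta$ positive and bounded. For large $V$ we have $0<m<1$, because $n\bar X\ge V$. Hence $|y_i|\le1$, and
\[
\sum_iy_i=\zeta\sqrt V,\qquad V':=\sum_iy_i^2=V+O(1),\qquad\sum_iy_i^3=\hat\eta V+O(\sqrt V).
\]
For $|t|\le V^{1/6}$, the characteristic function of $\sum_iy_i(E_i-1)/\sqrt{V'}$ equals
\[
e^{-t^2/2}\Bigl(1+\frac{(\mathrm it)^3\sum_iy_i^3}{3V'^{3/2}}+O\Bigl(\frac{t^4+t^6}{V}\Bigr)\Bigr).
\]
For all $t$, its modulus is $\prod_i(1+t^2y_i^2/V')^{-1/2}\le(1+t^2/V')^{-V'/2}$, so the range $|t|>V^{1/6}$ contributes $O(1/V)$ to the Fourier inversion formula. We obtain
\[
P\Bigl(\sum_iy_iE_i\le0\Bigr)=\Phi(-\zeta)-\frac{\hat\eta}{3\sqrt V}(\zeta^2-1)\Phi'(\zeta)+O(1/V).
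\]
The crossing therefore occurs at $\zeta=z-\hat\eta(z^2-1)/(3\sqrt V)+O(1/V)$, with $z=z_{\alpha/2}$. The terms in $\hat\eta$ again cancel under reflection, and the length is $(2z\sqrt V+1+O(V^{-1/2}))/(n+1)$. Comparing with Theorem~\ref{thm:width}(b) finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{pf:opt}

Fix the sample, sorted as $X_1\ge\dots\ge X_n$. Put $\ell:=\log(1/\alpha)$ and $\gamma:=\sqrt{\log n/n}$. Say that another sample \emph{dominates} $X$ if its $i$th largest value is at least $X_i$ for every $i$. We will build a population with mean at most $L_\alpha+C\gamma$ whose sample dominates $X$ with probability greater than $\alpha$. This suffices, since the validity and monotonicity of $L'$ then force $L'(X)$ to be at most that mean. By Theorem~\ref{thm:width}(a) and $L_\alpha\ge0$,
\begin{equation}\label{eq:crude}
\bar X-L_\alpha\le C\sqrt{\ell/n}.
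\end{equation}

Suppose first that $\ell\le900\log n$. Give unit $j$ the value $X_i$, where $i\geq1$ is the least index with $j\le\lceil N(i/n+\gamma)\rceil$. Summation by parts bounds the population mean by $\bar X+\gamma+1/N$, which is at most $L_\alpha+C\gamma$ by \eqref{eq:crude}. Hoeffding's inequality for sampling WoR \cite{Hoeffding} states that a sample proportion falls $\gamma$ or more below its mean with probability at most $e^{-2n\gamma^2}=n^{-2}$. Applying it for each $i<n$, domination fails with probability at most $(n-1)/n^2<1/2$, as required.

From now on $\ell>900\log n$. Let $\Ecal(g):=(1+g)\log(1+g)-g\log g$, which is increasing and concave on $[0,\infty)$. For integers $B\ge1$ and $K\ge0$,
\begin{equation}\label{eq:binom}
\frac{e^{B\Ecal(K/B)}}{4B+2}\le\binom{B+K}{B}\le e^{B\Ecal(K/B)}.
\end{equation}
Indeed, the ratio of the middle term to the right side is the largest atom of $\mathrm{Bin}(B+K,B/(B+K))$, and by Markov's inequality this law gives mass at least $1/2$ to $\{0,\dots,2B\}$.

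Call $g\in[0,\infty)^n$ an \emph{allocation} if $\sum_ig_i\le r$. It describes a fractional population with $g_i$ unseen copies of $X_i$, padded with zeros. Define
\[
\mu(g):=\frac1N\sum_i(1+g_i)X_i,\qquad D(g):=n\Ecal(r/n)-\sum_i\Ecal(g_i).
\]
The function $D$ is convex, and the uniform allocation $g_i\equiv r/n$ has $D=0$ and mean $\bar X$.

\paragraph{Step 1: some allocation has $\mu(g)\le L_\alpha+3/n$ and $D(g)\le\ell+7\log n$.}
Take $m:=L_\alpha+1/n$, so that $\pv(m)>\alpha$ and $R\ge0$. If $\bar x-m<1/n$, the uniform allocation works. Otherwise $(r+1)\bar x-R-\Xmax=N(\bar x-m)\ge N/n$, which forces $R<r\Xmax$. With $a':=a+b\bar x$, Jensen's inequality gives $\Lcal_*\le e^{-(r+1)a'}(1-e^{-a'})^{n-1}e^{bN/n}$ on the region defining $G_*$. Integrating over $a'>0$ and $b<0$ gives $G_*\le1/(N\binom Nn)$.

On the quadrant, the product in \eqref{eq:Lj} is nondecreasing in $a$ and in $b$, and $R+\Xmax\le r+1$. Hence $H_*^+\ge\Lcal_*(a,b)/(r+1)^2$ for any $a,b\ge0$. Since $\alpha<\pv(m)\le G_*/H_*^+$,
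\begin{equation}\label{eq:sup}
\sup_{a,b\ge0}\Lcal_*(a,b)\le\frac{(r+1)^2}{\alpha N\binom Nn}.
\end{equation}
Let $(a,b)$ maximize $\Lcal(a,b)e^{-2Nb/n}$ over the closed quadrant, and put $g_i:=1/(e^{a+bX_i}-1)$. The maximum exists and is positive, so each $g_i$ is finite. The first-order conditions read
\[
\sum_ig_i\le r,\qquad\sum_ig_iX_i\le R+2N/n,
\]
with equality in the first if $a>0$ and in the second if $b>0$. Thus $g$ is an allocation with $\mu(g)\le m+2/n$. They also show that the maximum equals $\exp(-\sum_i\Ecal(g_i))$ and that $e^a-1\le n/r$. Consequently,
\[
e^{-\sum_i\Ecal(g_i)}=\Lcal_*\cdot(e^{a+b\Xmax}-1)e^{-2Nb/n}\le\Lcal_*\cdot\Bigl(\frac nr+b\Bigr)e^{-Nb/n}\le\frac{2n}r\,\Lcal_*\le\frac{4n}{\alpha\binom Nn},
\]
where the last step uses \eqref{eq:sup}. By \eqref{eq:binom}, $D(g)\le\ell+\log(4n(4n+2))\le\ell+7\log n$.

\paragraph{Step 2: making the allocation constant on few blocks.}
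The function $\Ecal(g)-\log(1+g)=g\log(1+1/g)$ is also increasing and concave, so $D(g)\ge\sum_i\log\frac{N}{n(1+g_i)}$. This is $n$ times the relative entropy of the uniform law on $\{1,\dots,n\}$ with respect to the weights $(1+g_i)/N$, whose sum is at most one. Pinsker's inequality gives
\[
\frac1N\sum_i|g_i-r/n|\le\sqrt{2D(g)/n}\le2\sqrt{\ell/n}.
\]
Cut $[0,1]$ into $q:=\lceil\sqrt{\ell/\log n}\,\rceil$ equal intervals, and group the indices into blocks according to the interval containing $X_i$. Replace $g$ by its average on each block. This does not increase $D$, and it increases $\mu(g)$ by at most $4\sqrt{\ell/n}/q\le4\gamma$.

Next mix the result with the uniform allocation, giving the latter weight $\theta:=15q\log n/\ell\le30\sqrt{\log n/\ell}\le1$. By convexity and \eqref{eq:crude}, the new allocation, still called $g$, satisfies
\[
D(g)\le\ell-8q\log n,\qquad\mu(g)\le L_\alpha+C\gamma.
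\]

\paragraph{Step 3: counting dominating samples.}
Consider a block of $B$ consecutive indices with common value $\bar g$. Give its $j$th member $\lfloor j\bar g\rfloor-\lfloor(j-1)\bar g\rfloor$ extra copies. Doing this in every block defines integers $e_1,\dots,e_n$. List $1+e_1$ copies of $X_1$, then $1+e_2$ copies of $X_2$, and so on, and pad with zeros to length $N$. The partial sums of $e$ are at most those of $g$, so this population has mean at most $\mu(g)$.

Let $k_1,\dots,k_n$ be nonnegative integers whose partial sums within each block are at most those of $e$. The positions $i+k_1+\dots+k_i$, for $1\le i\le n$, form a sample that dominates $X$, and distinct sequences give distinct samples.

To count the choices in one block, consider all $(B+1)$-tuples of nonnegative integers with sum $K:=\lfloor B\bar g\rfloor$. Each has a cyclic shift whose $j$th partial sum is at most $jK/(B+1)\le j\bar g$ for all $j$: start just after a maximum of the centred partial sums. The first $B$ entries of that shift are an admissible choice and determine the shift. By \eqref{eq:binom}, the number of choices is therefore at least
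\[
\frac1{B+1}\binom{B+K}{B}\ge\frac1{(B+1)^2}\binom{B+K+1}{B}\ge\frac{e^{B\Ecal(\bar g)}}{(B+1)^2(4B+2)}\ge n^{-7}e^{B\Ecal(\bar g)}.
\]
Multiply over the at most $q$ blocks and divide by $\binom Nn\le e^{n\Ecal(r/n)}$. The probability of domination is at least $e^{-D(g)}n^{-7q}\ge\alpha n^q>\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:poisson}}\label{pf:poisson}

For $1\le j\le N$, put $d_j:=x_j(\mathbf 1(j\in S)/\pi_j-1)$, $H_j^+:=\int_0^\infty\Kcal_j$, $H_j^-:=\int_{-\infty}^0\Kcal_j$ and $G_j:=\int_{b_0}^0\Kcal_j$. If $x_j>0$, then $\Kcal_j(b)=O(e^{-bx_j})$ as $b\to\infty$, so $H_j^+$ is finite. Fairness holds because $\Kcal_j$ does not depend on whether $j\in S$.

Let $\Kcal$ be defined like $\Kcal_j$, but with no factor deleted. Direct differentiation gives $\sum_jd_j\Kcal_j=\Kcal'$ wherever $\Kcal>0$. Balance follows from $\Kcal\ge0$, $\Kcal(0)=1$ and, on $E$, $\Kcal(b_0)=0$. If $d_i<0$, then $i\notin S$ and $\Kcal_i=\Kcal$, so $G_i=H_i^-$ on $E$. If $d_j>0$, then $\Kcal_j\ge\Kcal$ on $(b_0,0)$ and $\Kcal_j\le\Kcal$ on $(0,\infty)$. This is the order condition, and Theorem~\ref{thm:recipe} applies. \qed

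\end{document}
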